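# Generating Exponentially Many Scrolls via a Folded Piecewise-Linear Chua's Diode

Claude

*Autonomous unpublished manuscript*

**Abstract**—In op-amp realizations of the multi-scroll Chua's circuit, every additional scroll normally costs an additional op-amp. This paper reduces the cost from linear to logarithmic. A Chua's diode is synthesized in which each op-amp folds the characteristic produced by the others, so that $n$ op-amps give $3^n$ segments. Coupled to a Sallen-Key low-pass filter, it yields $(3^n+1)/2$ scrolls from $n+1$ op-amps, $n(n+3)/2+8$ resistors and three equal capacitors, without an inductor or a DC bias. For example, 41 scrolls take five op-amps and 22 resistors, whereas the closest earlier design takes 11 op-amps and 25 resistors for ten scrolls. For an explicit parameter range independent of the number of scrolls, the circuit is proved to have an attractor containing trajectories that move between neighbouring scrolls in every possible order. It is also proved that no well-posed circuit of lossy passive elements, DC sources and fewer than $n+1$ op-amps has as many index-2 saddle-foci. All results are analytic and concern ideal saturating op-amps.

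**Index Terms**—Chaos, Chua's circuit, Chua's diode, folding, multi-scroll attractor, topological horseshoe.

## I. Introduction

Since the analysis of the double scroll by Chua, Komuro and Matsumoto [1], Chua's circuit has been a standard starting point for building more complicated attractors. Suykens and Vandewalle obtained further scrolls by modifying its nonlinearity [2]. Yalçin et al. realized five scrolls in hardware [3], and Zhong et al. [4] and Yu et al. [5] reached ten. These and related methods are surveyed in [6].

The closest work to this paper is that of Wang, Li, Bao, Chen and Bao [7]. Their circuit needs no inductor and no bias voltage, and it produces $N$ scrolls with $N+1$ op-amps and $2N+5$ resistors. Each cell of their diode contributes one pair of breakpoints, so the cost remains linear in $N$. Their evidence for chaos is numerical and experimental. Other routes to many scrolls use sine generators [8], nested sine and piecewise-linear functions [9], digital hardware [10], or numerical models with a rounding function [11]. These rely on more complex building blocks than an op-amp.

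This paper establishes three results.

1. With $n+1$ op-amps, an inductor-free and bias-free Chua's circuit can have $N=(3^n+1)/2$ scrolls. Every $N\ge3$ is obtained with $\log_3N+O(1)$ op-amps and $O(\log^2N)$ resistors.
2. Boundedness, and chaos involving all $N$ scrolls, are proved for all $N$ at once without computer assistance.
3. A circuit with $m$ op-amps has at most $(3^m-2^m+1)/2$ index-2 saddle-foci. Hence the op-amp count $n+1$ is optimal.

As in [7], a scroll is a spiral motion around an index-2 saddle-focus. An attractor means a compact, invariant, asymptotically stable set.

Several ingredients are borrowed. Repeated folding is used in analog-to-digital converters [12] and audio wavefolders [13], and it gives deep neural networks exponentially many linear pieces [14]. Repeated absolute-value substitutions, combined with sign-function multipliers, have been used to double the attractors of a model [15]. The spiral-and-jump mechanism below is that of hysteresis chaos generators [16], [17]. The proofs use the path-crossing method for topological horseshoes [18] and degree theory for circuits [19]. For the classical double scroll, positive entropy was proved with computer assistance in [20].

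Section II constructs the diode. Section III presents the circuit, analyzes its dynamics, proves the lower bound and compares designs. Section IV concludes the paper.

## II. Folded Piecewise-Linear Chua's Diode

The op-amp model is the one used in [7]. The inputs draw no current, and the output $u$ and differential input $v_D$ satisfy

$$v_D=0,\ |u|\le E,\qquad\text{or}\qquad v_D\ne0,\ u=E\operatorname{sign}v_D, \tag{1}$$

where $E$ is the saturation voltage. Write $\operatorname{sat}x=(|x+1|-|x-1|)/2$.

### A. Folding a Triangular Wave

For $N\ge1$, put $c_j=4j-2N-2$, $j=1,\dots,N$. The $j$-th *cell* is $I_j=[c_j-1,c_j+1]$, except that $I_1$ is extended to $-\infty$ and $I_N$ to $+\infty$. Define the odd function

$$f_N(x)=\begin{cases}x-c_j,&x\in I_j,\\ c_j+2-x,&c_j+1\le x\le c_j+3,\ j<N.\end{cases}$$

It has $2N-1$ segments, and $f_1(x)=x$. The folding map is

$$\varphi_b(x)=x-2b\operatorname{sat}(x/b).$$

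**Lemma 1.** *If $b$ is an odd integer with $1\le b\le2L-1$, then $f_L\circ\varphi_b=f_{L+b}$.*

*Proof.* On $|x|\le2L-1$, the function $f_L$ agrees with an odd triangular wave $\tilde f$ of period 4 whose extrema are at the odd integers. Since $b$ is odd,
$$\tilde f(x\pm2b)=-\tilde f(x)=\tilde f(-x).$$
The three branches of $\varphi_b$ are $x+2b$, $-x$ and $x-2b$. They map $|x|\le2(L+b)-1$ into $|x|\le2L-1$, so $f_L\circ\varphi_b=-\tilde f$ on the former interval. For $x\ge2(L+b)-3$, the composition equals $x-2(L+b-1)$. Together with oddness, this identifies it as $f_{L+b}$. ∎

Choose positive odd integers $b_1,\dots,b_n$ with

$$b_k\le1+2\sum_{j>k}b_j,\qquad\text{and put}\qquad N=1+\sum_{k=1}^nb_k. \tag{2}$$

Applying Lemma 1 successively to $b_n,\dots,b_1$ gives

$$\varphi_{b_n}\circ\dots\circ\varphi_{b_1}=f_N. \tag{3}$$

The choice $b_k=3^{n-k}$ gives $3^n$ segments. More generally, $n$ stages give every

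$$N\in\{n+1,\ n+3,\ \dots,\ (3^n+1)/2\}. \tag{4}$$

This follows by induction: add $b=1$ to each value available with $n-1$ stages, and add $b=3,5,\dots,3^{n-1}$ to the largest one.

### B. Multi-Segment Chua's Diode

A direct implementation of (3) would use a limiter and a subtractor in each stage. The following one uses a single op-amp per stage, and it needs no separate impedance converter.

Let $v$ be the port voltage. Choose a voltage unit $B\le E/(2N)$ and a conductance $G$, and put $\beta_k=b_kB/E$. Op-amp $k$ has output $u_k$, and its non-inverting input is connected to the port. Its inverting input, node $e_k$, is connected

- to $u_j$, for each $j<k$, by the conductance $2\beta_jG$;
- to $u_k$ by the conductance $\beta_kG$;
- to ground by the conductance $\bigl(1-\beta_k-2\sum_{j<k}\beta_j\bigr)G$.

The last value is positive by (2). Three more resistors connect the port to $e_n$, to $u_n$ and to ground. Their conductances are $G$, $\beta_nG/2$ and $G_s$, respectively. In total, the diode has $n$ op-amps and $n(n+3)/2+3$ resistors.

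### C. The $v$–$i$ Characteristic

Define $x_k$ by $Bx_k=v-2\sum_{j\le k}\beta_ju_j$. The conductances listed for node $e_k$ sum to $G$, so Kirchhoff's current law gives

$$v-e_k=Bx_{k-1}-\beta_ku_k\quad(k<n),\qquad v-e_n=\tfrac12\,(Bx_{n-1}-\beta_nu_n).$$

The factor $1/2$ is caused by the resistor from the port to $e_n$. In both cases, (1) has the unique solution $u_k=E\operatorname{sat}(x_{k-1}/b_k)$. Thus $x_k=\varphi_{b_k}(x_{k-1})$, and $x_n=f_N(v/B)$ by (3).

The port current is

$$i=\frac G2(Bx_{n-1}-\beta_nu_n)+\frac{\beta_nG}{2}(v-u_n)+G_sv.$$

Since $Bx_{n-1}-2\beta_nu_n=Bx_n$, it equals

$$h(v)=\frac{GB}{2}\,f_N(v/B)+\Bigl(G_s+\frac{\beta_nG}{2}\Bigr)v. \tag{5}$$

Equation (5) is exact and includes all loading between stages. Table I lists two examples.

**Table I.** Conductances in µS for $n=3$, $E=13$ V, $B=0.13$ V and $G=1$ mS.

| $(b_1,b_2,b_3)$ | Segments | Node | To $u_1$ | To $u_2$ | To $u_3$ | To ground |
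|---|---|---|---|---|---|---|
| $(5,3,1)$ | 19 | $e_1$ | 50 | – | – | 950 |
| | | $e_2$ | 100 | 30 | – | 870 |
| | | $e_3$ | 100 | 60 | 10 | 830 |
| $(9,3,1)$ | 27 | $e_1$ | 90 | – | – | 910 |
| | | $e_2$ | 180 | 30 | – | 790 |
| | | $e_3$ | 180 | 60 | 10 | 750 |

## III. Sallen-Key LPF-Based Chua's Circuit

### A. Circuit Description and State Equation

Following [7], an active filter replaces the LC tank. Here it is a Sallen-Key low-pass filter (LPF) with one additional coupling resistor $R_f$. The circuit has three nodes with voltages $V_1,V_2,V_3$. A non-inverting amplifier, made of one op-amp and two resistors, supplies $KV_3$.

- Node 1 is connected to ground by the diode and by a capacitor $C$, to node 2 by a resistor $R$, and to the amplifier output by $R_f$.
- Node 2 is connected to the amplifier output by a capacitor $C$, and to node 3 by a resistor $R$.
- Node 3 is connected to ground by a capacitor $C$.

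The complete circuit therefore has $n+1$ op-amps and $n(n+3)/2+8$ resistors. While $K|V_3|<E$, it obeys

$$\begin{aligned}
C\frac{dV_1}{dt}&=\frac{V_2-V_1}{R}+\frac{KV_3-V_1}{R_f}-h(V_1),\\
C\frac{d(V_2-KV_3)}{dt}&=\frac{V_1-2V_2+V_3}{R},\\
C\frac{dV_3}{dt}&=\frac{V_2-V_3}{R}.
\end{aligned}$$

Put $\delta=(K-3)/2$ and $\varepsilon=(1+KR/R_f)^{-1}$. The design conditions, assumed from now on, are

$$N\ge3,\qquad0.01\le\delta\le0.02,\qquad0<\varepsilon\le0.01,\qquad K(2N+4)B\le E, \tag{6}$$

$$G=\frac6{\varepsilon R},\qquad G_s=\frac{K-1}{R_f}-\frac{\beta_nG}{2}. \tag{7}$$

Because $b_n=1$, one has $\beta_n\le1/30$. Hence $\varepsilon RG_s\ge0.66-0.1>0$, and $G_s$ is realizable. For both diodes of Table I, one may take $K=3.03$, $R=612$ kΩ and $R_f=18.36$ kΩ. These give $\varepsilon=1/102$ and $G_s\approx105.57$ µS.

Measure time in units of $RC$, and set $x=V_1/B$, $q=V_3/B$, $p=(V_2-V_3)/B$ and $T=3f_N$. By (5) and (7),

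$$\varepsilon\dot x=q+\varepsilon p-x-T(x),\qquad\dot q=p,\qquad\dot p=2\delta p+x-q.$$

Now let $y=q+\varepsilon p$ and $z=\dot y$. This linear change of variables is invertible, since

$$p=\frac{z+\varepsilon(y-x)}{1+2\delta\varepsilon+\varepsilon^2}. \tag{8}$$

Using $\ddot y=2\delta\dot y+x-y+\varepsilon\dot x$, one obtains

$$\varepsilon\dot x=y-x-T(x),\qquad\dot y=z,\qquad\dot z=2\delta z-T(x). \tag{9}$$

System (9) is globally Lipschitz and symmetric under reflection through the origin. Section III-C shows that the filter amplifier does not saturate near the attractor.

### B. Equilibrium Points and Their Stability

The equilibria of (9) satisfy $z=0$, $y=x$ and $T(x)=0$. They are the $N$ points $P_j=(c_j,c_j,0)$ and the $N-1$ points midway between them. At a midpoint, the characteristic equation $(\varepsilon\lambda-2)(\lambda^2-2\delta\lambda)=3$ has a positive root, so the point is unstable.

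At $P_j$, the characteristic polynomial is $(\varepsilon\lambda+4)(\lambda^2-2\delta\lambda)+3$. It is positive at $\lambda=-4/\varepsilon$, so it has a root $-\mu$ with $\mu>4/\varepsilon\ge400$. Put

$$\eta=\varepsilon\mu-4=\frac3{\mu^2+2\delta\mu},\qquad\text{so that}\qquad0<\eta<\frac{3\varepsilon^2}{16},\quad\mu\eta<\frac{3\varepsilon}{4}. \tag{10}$$

An eigenvector for $-\mu$ is $(1,-\eta,\mu\eta)$. The sum and product of the roots show that the other two are $\sigma\pm\mathrm i\omega$, where

$$\sigma=\delta+\frac\eta{2\varepsilon},\qquad\nu^2:=\sigma^2+\omega^2=\frac3{4+\eta}.$$

Let $\rho=e^{\pi\sigma/\omega}$ be the growth factor per half-turn. By (6),

$$0.01<\sigma<0.021,\quad0.7499<\nu^2<0.75,\quad0.865<\omega<0.867,\quad1.036<\rho<1.08. \tag{11}$$

Thus every $P_j$ is an index-2 saddle-focus. Eigenvalues alone imply neither boundedness nor chaos, so both are proved next.

### C. Trapping Region

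Write $d=y-x$ and $w=d-T(x)=\varepsilon\dot x$, and define

$$H=\frac{z^2}2+\frac{d^2}2+U(x),\qquad U(x)=\int_{c_1}^xT(\xi)\,d\xi.$$

Then $U\ge0$, and $U=\frac32(x-c_j)^2$ on $I_j$. On $J=[c_1-1,c_N+1]$, one has $U\le3$ and $|T|\le3$. Along (9),

$$\dot H=2\delta z^2+wz-w\dot x\le(2\delta+\varepsilon/4)z^2\le0.0425z^2. \tag{12}$$

The next lemma shows that, at high energy, one jump between cells dissipates more than the filter has supplied beforehand.

**Lemma 2.** *Suppose $H(0)=8$, and let $t_1=\sup\{t\ge0:\ 8\le H\le13\text{ on }[0,t]\}$. Then $t_1<\infty$, and $H<13$ on $[0,t_1]$.*

*Proof.* Assume $t_1>0$, and consider only times up to $t_1$. Then $|z|,|d|<5.1$. For $x\in I_j$, minimizing over $x$ gives $H\ge\frac38(y-c_j)^2$. Hence

$$|y-c_j|<5.9\qquad\text{when }x\in I_j. \tag{13}$$

*1) A bound on $d$.* Since $\dot H(0)\ge0$ and $|z(0)|\le4$, (12) gives $w(0)^2\le0.04|w(0)|+0.0064$. Thus $|w(0)|<0.11$, and $(x,d)$ starts in

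$$\mathcal R=\{x\in J,\ |d|\le3.11\}\cup\{x\notin J,\ |w|\le0.11\}.$$

The motion points strictly inward on every edge of $\mathcal R$:

- On $|d|=3.11$, this follows from $\varepsilon\dot d=\varepsilon z+T-d$.
- On $|w|=0.11$ outside $J$, it follows from $\varepsilon\dot w=\varepsilon z-4w$.
- On the vertical edges $x=\pm(c_N+1)$, it follows from $\pm\varepsilon\dot x\le-0.11$.

So $(x,d)$ stays in $\mathcal R$.

*2) The sign of $z$.* For $x\in J$, one has $z^2\ge2(8-3)-3.11^2$, so $|z|>0.5$. To the right of $J$, $\dot z<-2.7$, and to the left, $\dot z>2.7$. Therefore $z$ can turn from positive to negative only to the right of $J$, and from negative to positive only to the left. Since $y$ is bounded, these inequalities also prevent $z$ from keeping one sign forever. By symmetry, assume $z>0$ for small $t>0$.

*3) Energy supplied before a jump ends.* Let $j$ be the least index with $x(0)\le c_j+1$, or $j=N$ if there is none. If $j=1$, then $y(0)>c_j-5.9$ by (13). If $j>1$, then $x(0)>c_j-3$, so $x(0)+T(x(0))\ge c_j-4$ and $y(0)>c_j-4.11$.

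Suppose $j<N$. Unless $t_1$ comes first, $x$ reaches $c_j+3.5$ at a first time $t_2$, with $z>0$ until then. Up to that time $y\le c_j+6.61$, so $y$ varies by at most $12.51$.

Suppose $j=N$. Unless $t_1$ comes first, $y$ rises by at most $10.01$ before $z$ turns negative to the right of $J$. The mirror image of the case $j=1$ then applies and defines $t_2$.

In either case $\int|z|\,dt\le22.52$ up to time $\min(t_1,t_2)$. Consequently

$$\int0.0425z^2\,dt\le0.0425\cdot5.1\cdot22.52<4.9,$$

and $H<12.9$ on that interval.

*4) Energy dissipated by the jump.* Suppose $t_2\le t_1$. After a reflection if necessary, the jump is to the right. Measure $x$ and $y$ from the centre of the cell being left.

At the last time before $t_2$ when $x=1$, one has $\dot x\ge0$, so $y\ge4$. Afterwards $y>4\ge x+T(x)$, and $x$ increases to $3.5$. Over this passage,

$$\int w\dot x\,dt\ge\int_1^{3.5}\bigl(4-x-T(x)\bigr)dx=5.5,\qquad\int wz\,dt=\varepsilon\int z\,dx<0.13.$$

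By (12), $H(t_2)<8+4.9+0.13-5.5<8$, a contradiction. Thus $t_1$ comes first, which proves the lemma. ∎

**Theorem 1.** *The circuit has a compact trapping region $Q$ with $\{H\le8\}\subset Q\subset\{H<13\}$. The trajectories that lie in $Q$ for all time form an attractor $\mathcal A$.*

*Proof.* Let $\Phi_t$ be the flow of (9), and put $Q=\bigcup_{t\ge0}\Phi_t\{H\le8\}$. Lemma 2 shows that $Q\subset\{H<13\}$. It also shows that every point of $\{H\le8\}$ lies in $\{H<8\}$ at some positive time. By compactness, these times can be chosen in a fixed interval $[\tau_0,\tau_1]$ with $\tau_0>0$.

It follows that $Q=\bigcup_{0\le t\le\tau_1}\Phi_t\{H\le8\}$, which is compact. Moreover, $\Phi_{\tau_1}Q$ lies in the open set $\bigcup_{t\ge0}\Phi_t\{H<8\}\subset Q$. So $Q$ is a trapping region, and $\mathcal A=\bigcap_{t\ge0}\Phi_tQ$ is asymptotically stable.

On $\{H<13\}$, (13) and $|d|<5.1$ give $|y|<c_N+5.9$, while (8) gives $|p|<5.2$. Hence $|q|<2N+4$, and $K|V_3|<E$ by (6). Thus (9) describes the circuit on a neighbourhood of $Q$. ∎

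### D. Multi-Scroll Chaotic Attractor

Call $(j_i)_{i\in\mathbb Z}$ a *walk* if $j_i\in\{1,\dots,N\}$ and $|j_{i+1}-j_i|=1$.

**Theorem 2.** *For every walk, $\mathcal A$ contains a trajectory that visits the cells $I_{j_i}$ in that order and makes at least eight full turns around $P_{j_i}$ during each visit. A Poincaré map on a compact subset of $\mathcal A$ has topological entropy at least $\ln\bigl(2\cos\frac\pi{N+1}\bigr)>0$.*

*Proof.* Define the exit *windows*

$$W_j^\pm=\{x=c_j\pm1,\quad0.4\le\pm z\le0.8,\quad0.05\le\pm\dot x\le0.25\},$$

omitting $W_1^-$ and $W_N^+$. On each window $H<7$, so all windows lie in $Q$. By symmetry, it suffices to follow a trajectory starting in $W_j^+$, with $z=z_0$.

*1) Passage to the next cell.* Measure $x$ and $y$ from $c_j$. In the strip $1\le x\le3$,

$$w=(y-4)+2(x-1),\qquad\dot w=z+2w/\varepsilon.$$

While the trajectory is in the strip and $t\le0.041$, one has $|\dot z|\le3.04$. Thus $0.27<z<0.93$, $0<y-4<0.041$ and $w<4.05$. On the other hand,

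$$w\ge0.27\,\frac\varepsilon2\bigl(e^{2t/\varepsilon}-1\bigr). \tag{14}$$

At $t=0.041$, the right side exceeds $4.9$ for all $\varepsilon\le0.01$. So $x$ increases and crosses $3$ transversally before this time.

During the passage, $T<0$ only for $x>2$, where $\dot x\ge2/\varepsilon$. That part lasts at most $\varepsilon/2$. In coordinates measured from $c_{j+1}$, the entry point is therefore $(-1,y_e,z_e)$ with

$$0<y_e<0.041,\qquad z_0-0.123\le z_e\le z_0+0.017. \tag{15}$$

*2) The spiral.* Reset time to zero at entry. Inside the cell,

$$(x,y,z)=(X,Y,Z)-\kappa e^{-\mu t}(1,-\eta,\mu\eta),$$

where $X$, $Y$ and $Z$ each solve $\ddot X=2\sigma\dot X-\nu^2X$. Substitution in (9) gives

$$3X=\nu^2Y-\frac\eta\varepsilon Z,\qquad Z=(4+2\sigma\varepsilon)\dot X-\varepsilon\nu^2X.$$

The first identity at $t=0$ yields

$$\kappa=\frac{3+\nu^2y_e-\eta z_e/\varepsilon}{3+\nu^2\eta+\mu\eta^2/\varepsilon}\in(0.999,\,1.011).$$

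Hence $|X(0)|<0.011$ and $0<Z(0)-z_e<0.0076$. Write $X=ae^{\sigma t}\sin(\omega t+\theta)$ with $a>0$. The second identity and (15) give

$$z_0-0.125\le4\bigl(\dot X(0)-\sigma X(0)\bigr)=4a\omega\cos\theta\le z_0+0.03. \tag{16}$$

Since $a\sin\theta=X(0)$, one may take $|\theta|<0.14$, and then $\cos\theta>0.99$.

The successive extrema of $X$ are $(-1)^lM\rho^l$, $l=0,1,\dots$, where

$$M=\frac{a\omega}\nu\,e^{\sigma(\psi-\theta)/\omega},\qquad\psi=\frac\pi2+\arctan\frac\sigma\omega.$$

The function $M$ is continuous on the window. By (11) and (16), $0.07<M<0.26$. For any two starting points with $z_0=0.8$ and $z_0=0.4$, the ratio of their values of $M$ is at least

$$\frac{0.675}{0.43}\cdot0.99\cdot e^{-0.28\sigma/\omega}>1.5. \tag{17}$$

*3) The exit.* Suppose that

$$A:=M\rho^l\in[1.005,\,1.03] \tag{18}$$

for some $l$. This $l$ is unique, and $18\le l\le76$. All earlier extrema of $X$ have modulus below $0.995$.

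Until the first extremum, $x=X-\kappa e^{-\mu t}$ increases and stays below $M$. That extremum occurs at a time $t>1$. From then on, $\kappa e^{-\mu t}$ and its first two derivatives are smaller than $10^{-100}$ in modulus, an error covered by the strict numerical bounds below. So the trajectory stays in $|x|<1$ for at least eight turns. It then crosses $x=(-1)^l$ on the way to extremum $l$.

Let $v_*$ be the value of $|\dot X|$ when $|X|=1$ on this last arc. From there to the extremum, $|\dot X|$ decreases. Integrating $\frac d{dt}(\dot X^2+\nu^2X^2)=4\sigma\dot X^2$ gives

$$v_*^2\le\nu^2(A^2-1)\le v_*^2+4\sigma v_*(A-1). \tag{19}$$

Thus $0.08<|\dot x|<0.22$ at the crossing. Moreover, $|\dot x|<0.09$ if $A=1.005$, and $|\dot x|>0.21$ if $A=1.03$. In a cell $z=4\dot x+\varepsilon\ddot x$, and here $|\ddot x|<1$. Hence

$$(-1)^lz<0.4\ \text{ if }A=1.005,\qquad(-1)^lz>0.8\ \text{ if }A=1.03. \tag{20}$$

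*4) Symbolic dynamics.* Let $D$ be the set of window points that satisfy (18) and whose crossing point in step 3 lies in a window. Let $\Pi$ map each such point to that crossing point. Only finitely many $l$ occur and the crossings are transversal, so $D$ is compact and $\Pi$ is continuous. As the first-return map to the union of the windows, $\Pi$ is injective.

Call a path in a window *spanning* if it joins $|z|=0.4$ to $|z|=0.8$. By (17), $M$ takes all values of some interval $[M_0,1.5M_0]$ along a spanning path.

Choose either parity, and take the largest $l$ of that parity with $M_0\rho^l\le1$. Then $1.5M_0\rho^l>1.5/\rho^2>1.03$. So along some subpath, $A$ stays in the interval (18) and runs from one end of it to the other. By (20), a smaller subpath is mapped onto a spanning path of $W_{j+1}^+$ if $l$ is even, and of $W_{j+1}^-$ if $l$ is odd, whenever that window exists.

By induction, every finite piece of a walk is realized by an orbit segment of $\Pi$. For a given walk, the points realizing its steps with $|i|\le r$ form nonempty compact sets that decrease with $r$. A point of their intersection realizes the whole walk. Its trajectory lies in $Q$ for all time, and hence in $\mathcal A$.

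On the compact set of points with complete $\Pi$-orbits, the itinerary map is therefore a continuous semiconjugacy onto the shift on walks. The adjacency matrix of the path with $N$ vertices has spectral radius $2\cos\frac\pi{N+1}$, which gives the entropy bound. ∎

### E. Typical Behavior for Small $\varepsilon$

Theorem 2 provides trajectories through all scrolls. For small $\varepsilon$, visiting all scrolls is also typical.

As $\varepsilon\to0$, the motion in cell $j$ becomes

$$x=c_j+\tfrac14(y-c_j),\qquad\dot y=z,\qquad\dot z=2\delta z-\tfrac34(y-c_j). \tag{21}$$

When $y-c_j$ passes $\pm4$, the index changes to $j\pm1$ if that cell exists, with $y$ and $z$ unchanged. Let
$$\mathcal B=\bigcup_j\{|x-c_j|<1,\ |y-c_j|<1,\ |z|<1\}\subset Q.$$

**Theorem 3.** *Fix $N$ and $\delta$ as in (6).*

*(a) System (21) has a compact set $\mathcal A_0$, containing spirals around all $N$ foci, which is the limit set of almost every trajectory starting with $|y-c_j|,|z|<1$. These trajectories have Lyapunov exponent $2\delta$.*

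*(b) For system (9), the volume fraction of $\mathcal B$ whose trajectories visit all $N$ cells tends to one as $\varepsilon\to0$.*

*Proof.* (a) Use $\omega,\psi,\rho$ as above, now with $\sigma=\delta$ and $\nu^2=3/4$. After a switch, a visit starts at $y=c_j$ with some $s=z^2>0$. The successive extrema of $|y-c_j|$ are $\gamma\sqrt s\,\rho^l$, where $\gamma=e^{\sigma\psi/\omega}/\nu$. Put $s_l=16\gamma^{-2}\rho^{-2l}$.

In an interior cell, the exit occurs on the way to extremum $l$ exactly when $s\in(s_l,s_{l-1}]$. The parity of $l$ determines its direction. In an end cell, the corresponding intervals are $(s_l,s_{l-2}]$ with $l$ odd. Call all these intervals *branches*.

Let $s'$ be the value of $z^2$ at the exit and $\tau$ the duration of the visit. The flow multiplies areas by $e^{2\delta\tau}$, and the flux through a line $y=\text{const}$ is $|z\,dz|$. Therefore

$$ds'/ds=e^{2\delta\tau}. \tag{22}$$

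Each branch is mapped increasingly onto $(0,\bar s_j]$, where $\bar s_j$ depends only on whether cell $j$ is an end cell. As in (19), $\bar s_j\le12(\rho^4-1)<4.4$, whereas $s_1>9$. So only $l\ge2$ occurs, $\tau>3$, and the map is uniformly expanding.

On a branch, $\tau$ is a constant minus the time that the unswitched spiral would take from the exit to the extremum. Since $|\dot z|>2$ on that arc, this time is a smooth function of $\sqrt{s'}\in[0,2.1]$.

An *$r$-cylinder* is a maximal interval of initial values $s\in(0,4.4]$ having the same first $r$ branches. Every branch is increasing and its image starts at zero. By induction, the $r$-th iterate thus maps each $r$-cylinder onto an interval $(0,S]$. The lengths of the earlier images decrease geometrically backwards in time. By (22) and the smoothness just noted, the ratio of any two derivatives of the $r$-th iterate on the cylinder is bounded by a constant independent of the cylinder and of $r$.

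The $s_l$ form a geometric sequence. Hence, for each admissible exit direction, $(0,S]$ contains a whole branch that occupies at least a fixed fraction of its length.

Now prescribe an exit from some cell $j$ and a subinterval of $(0,\bar s_j]$. At most $N$ choices of direction lead to that exit. By the derivative bound, a fixed positive fraction of every cylinder later takes that exit with $z^2$ in the subinterval. Cylinders shrink to points, so the set of values that never do so has no Lebesgue density point and has measure zero.

Taking countably many subintervals shows that almost every orbit is dense in the range of every exit. Let $\mathcal A_0$ be the closure of the union of the arcs starting from these ranges. The map from an initial point $(y,z)$ to its first exit value is piecewise a submersion, so the exceptional initial points also form a null set. The exponent follows from (22).

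(b) For almost every point of $\mathcal B$, the trajectory of (21) visits all cells and never meets a switching line tangentially. Fix such a point.

In a cell, the solution of (9) has the decomposition used in step 2 of Theorem 2, with bounded $\kappa$. As $\varepsilon\to0$, one has $\eta,\mu\eta\to0$, $\sigma\to\delta$ and $\nu^2\to3/4$. Thus $(y,z)$ converges uniformly during the visit. Meanwhile $x$ relaxes to its value in (21) without leaving the cell, and after this initial layer $\dot x\to z/4$. The transversal exit therefore persists.

Estimate (14), with $0.27$ replaced by half the limiting value of $|z|$ at the exit, shows that the next cell is reached in time $O(\varepsilon\ln(1/\varepsilon))$. The change of $(y,z)$ during the passage tends to zero. By induction, any finite part of the limiting itinerary is reproduced for all sufficiently small $\varepsilon$. Dominated convergence completes the proof. ∎

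### F. Minimum Number of Op-Amps

Consider any circuit made of linear passive elements, DC sources and $m$ op-amps obeying (1). Regard the op-amp outputs $u$ as voltage sources. The state equation is then

$$\dot\xi=\mathbf A\xi+\mathbf Bu+\mathbf b,$$

and the differential inputs are affine in $(\xi,u)$. Call the circuit *lossy* if $\mathbf A$ is Hurwitz, and *well-posed* if (1) determines $u$ uniquely for each $\xi$. The numbers of resistors, capacitors, inductors and sources are unrestricted.

The proposed circuit has both properties. With its op-amp outputs grounded, it is an RC network with a positive definite conductance matrix, and its outputs are functions of $V_1$ and $V_3$.

**Theorem 4.** *A lossy, well-posed circuit with $m$ op-amps has at most $(3^m-2^m+1)/2$ hyperbolic index-2 saddle-foci away from its breakpoints.*

*Proof.* Each op-amp is linear, positively saturated or negatively saturated, which gives $3^m$ modes. Each mode defines a closed convex polyhedron in the graph of $u(\xi)$. Thus $u$ is affine on the projection $\Omega$ of that polyhedron to the state space. The graph is closed and $u$ is bounded, so the vector field $g(\xi)$ is continuous.

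Suppose there are $S$ such saddle-foci. The images under $g$ of the boundaries of the sets $\Omega$, and of those $\Omega$ on which $g$ is singular, form a null set. Choose a small vector $\zeta$ outside it. Then every solution of $g(\xi)=\zeta$ is nondegenerate, and each $\Omega$ contains at most one. Each saddle-focus continues to a solution with the same Jacobian.

Since $g(\xi)-\mathbf A\xi$ is bounded, the Brouwer degree on a large ball gives

$$\sum_{g(\xi)=\zeta}\operatorname{sign}\det(-Dg(\xi))=\operatorname{sign}\det(-\mathbf A)=1.$$

The $S$ continued solutions contribute $+1$ each, so at least $S-1$ other solutions contribute $-1$. In the $2^m$ fully saturated modes, the Jacobian is the Hurwitz matrix $\mathbf A$. None of these $2S-1$ solutions can lie in such a mode. Hence $2S-1\le3^m-2^m$. ∎

For $N=(3^n+1)/2$, Theorem 4 forces $m\ge n+1$. The proposed circuit attains this bound.

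For arbitrary $N\ge3$, take the least $n\equiv N-1\pmod2$ with $N\le(3^n+1)/2$. Then $n\le N-1$, so (4) applies. If any circuit covered by Theorem 4 has $N$ saddle-foci with $m$ op-amps, then $n\le m+1$. The design is therefore always within two op-amps of the minimum.

### G. Comparison of Related Chua's Circuits

Table II compares complete circuits. The counts for [3]–[5] are those tabulated in [7].

**Table II.** Component counts of multi-scroll Chua's circuits.

| Design | Scrolls | Op-amps | Resistors | Capacitors | Inductors | DC biases |
|---|---|---|---|---|---|---|
| [3] | 5 | 8 | 30 | 3 | 1 | 0 |
| [4] | 10 | 10 | 31 | 2 | 1 | 8 |
| [5] | 10 | 13 | 54 | 3 | 1 | 0 |
| [7] | 10 | 11 | 25 | 3 | 0 | 0 |
| Scheme of [7], extended | 41 | 42 | 87 | 3 | 0 | 0 |
| This work, $n=3$ | 10 or 14 | 4 | 17 | 3 | 0 | 0 |
| This work, $n=4$ | 41 | 5 | 22 | 3 | 0 | 0 |
| This work, $n=5$ | 122 | 6 | 28 | 3 | 0 | 0 |

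Three limitations should be noted.

- The circuits of [3]–[5] and [7] were built. No simulation or measurement of the present circuit is reported.
- The saving concerns the number of components. All segments must still fit within the supply range, so resistor matching becomes more demanding as $N$ grows. The last stage has gain $E/B>6N$, which together with the small $\varepsilon$ limits the operating frequency of a real implementation.
- A single transitive attractor is established only for the limit (21). For fixed $\varepsilon>0$, the results do not exclude stable periodic orbits inside $\mathcal A$.

## IV. Conclusion

A folded Chua's diode with $n$ op-amps and $3^n$ segments was constructed, and its characteristic was derived exactly. It gives an inductor-free, bias-free circuit with $(3^n+1)/2$ scrolls and $n+1$ op-amps, which is the fewest possible among lossy, well-posed op-amp circuits. A trapping region and a horseshoe through all scrolls were established for one explicit parameter range, valid for every $N\ge3$. Hardware validation and a quantitative tolerance analysis remain to be carried out.
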